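\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cover}{\textsc{Cover}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}

\title{Optimal Online Matrix Factorization\\ via Primal-Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix factorizations are a basic tool in differential privacy and discrepancy theory. In \emph{online matrix factorization}, the rows of a matrix $Q$ with $n$ columns arrive one at a time, and a factorization $Q=LR$ must be maintained without changing any entry already written. The benchmark is the factorization norm $\gamma_2(Q)$. Nikolov, Tang and Ullman showed that a polylogarithmic competitive ratio is achievable.

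We show that the optimal ratio is $\Theta(\sqrt{\log n})$. The algorithm is deterministic and its ratio does not depend on the number of rows. The lower bound holds for randomized algorithms and uses fewer than $n$ rows. More generally, when the column lengths of $R$ are measured in the $\ell_{2p}$ norm, the optimal ratio is $\Theta(\sqrt{\min\{p,\log n\}})$. As consequences, we obtain online algorithms for private query release and for discrepancy minimization.

The algorithm applies the shifted gradient prices of Molinaro's primal-dual method to a covering problem over positive semidefinite matrices.
\end{abstract}

\section{Introduction}

Many algorithms that act on a matrix $Q$ begin by writing it as a product $LR$ in which $L$ has short rows and $R$ has short columns. The quality of the best such product is the norm
\[
\gamma_2(Q)=\min_{Q=LR}\ (\text{largest length of a row of }L)\cdot(\text{largest length of a column of }R),
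\]
where lengths are Euclidean. This norm controls the error of the factorization mechanism for answering linear queries privately~\cite{LMHMR,ENU}. It also approximates hereditary discrepancy up to logarithmic factors~\cite{MNT}.

In both applications it is natural for $Q$ to be revealed gradually: an analyst asks one query at a time, or vectors must be signed on arrival. Nikolov, Tang and Ullman~\cite{NTU} formulated the corresponding online factorization problem and gave an algorithm whose competitive ratio is polylogarithmic in the dimensions of the matrix. To our knowledge, the optimal ratio has remained open. Here we determine it up to a constant factor.

\subsection{Our results}

\paragraph{Online Matrix Factorization.} The number of columns $n\ge3$ is known upfront. The algorithm holds a matrix $R$ with $n$ columns and initially no rows. At time $t$ a vector $q_t\in\R^n$ arrives. The algorithm appends finitely many rows to $R$, obtaining $R_t$, and must output a vector $\ell_t$ with $R_t^\top\ell_t=q_t$. If $Q_t$ has rows $q_1,\dots,q_t$ and $L_t$ has rows $\ell_1,\dots,\ell_t$ (padded with zeros), then $Q_t=L_tR_t$.

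Write $R^{(i)}$ for the $i$th column of $R$. For $p\in[1,\infty]$ define
\[
\cost_p(L_t,R_t)=\max_{s\le t}\|\ell_s\|_2\cdot\Big\|\big(\|R_t^{(1)}\|_2,\dots,\|R_t^{(n)}\|_2\big)\Big\|_{2p},
\]
and let $\gamma_{2,p}(Q)$ be the infimum of $\cost_p$ over all factorizations of $Q$. The main case is $p=\infty$, where $\gamma_{2,\infty}=\gamma_2$.

\begin{thm}\label{thm:main}
For every $p\in[1,\infty]$ there is a deterministic online algorithm such that, for every input and every time $t$, we have $\|\ell_t\|_2\le1$ and
\[
\Big\|\big(\|R_t^{(i)}\|_2\big)_{i\le n}\Big\|_{2p}\le 12\sqrt{\min\{p,\ln n\}}\cdot\gamma_{2,p}(Q_t).
\]
\end{thm}

In particular, the algorithm is $12\sqrt{\ln n}$-competitive with $\gamma_2$. It needs to know neither the number of rows nor the optimal value. It also updates $R$ rarely. If $q_1\ne0$, then up to time $t$ it makes
\begin{equation}\label{eq:steps}
O\Big(n\log^2n\cdot\log\frac{n\,\gamma_2(Q_t)}{\|q_1\|_\infty}\Big)
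\end{equation}
updates in total. Each update takes a constant number of products, inverses and square roots of $n\times n$ matrices (we assume exact arithmetic).

The guarantee is best possible for all $p$ and $n$, even with randomization.

\begin{thm}\label{thm:lb}
For every $p\in[1,\infty]$ and every randomized online algorithm, there is a fixed nonzero matrix $Q$ with $n$ columns, fewer than $n$ rows, and entries in $[-1,1]$, on which
\[
\E\,\cost_p\ \ge\ \tfrac1{12}\sqrt{\min\{p,\ln n\}}\cdot\gamma_{2,p}(Q).
\]
\end{thm}

After squaring, these are the same orders as for online $\ell_p$-norm load balancing~\cite{AAGKKV,ANR}. Online covering with convex objectives~\cite{Azar16,KMPS} and online semidefinite programming~\cite{EKN} are also related. In those problems the algorithm increases finitely many scalar variables. Here its variable is the matrix $R^\top R$, which must increase in the semidefinite order.

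\paragraph{Private Query Release and Discrepancy.} For privacy, the column lengths of $R$ must respect a bound fixed in advance. For bounded queries this costs only a constant factor, even though $\gamma_2$ is unknown.

\begin{thm}\label{thm:unit}
There is a deterministic online algorithm for rows in $[-1,1]^n$ that keeps every column of $R$ of length at most $1$, and has $\|\ell_t\|_2\le90\sqrt{\ln n}\cdot\max\{1,\gamma_2(Q_t)\}$ for all $t$.
\end{thm}

We use our factorizations in the two applications considered in~\cite{NTU}. In the first, a dataset is a histogram $x\in\mathbb N^n$, and neighboring datasets are at $\ell_1$ distance $1$.

\begin{cor}\label{cor:dp}
For $\varepsilon,\delta\in(0,1)$ there is an $(\varepsilon,\delta)$-differentially private mechanism that answers any non-adaptive sequence of queries $q_t\in[-1,1]^n$ online. Its $t$th answer is Gaussian with mean $\ip{q_t}{x}$ and standard deviation
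\[
O\Big(\max\{1,\gamma_2(Q_t)\}\cdot\sqrt{\log n\,\log(2/\delta)}\,/\,\varepsilon\Big).
\]
\end{cor}

When $\gamma_2(Q_t)\ge1$, as for any nonzero Boolean matrix, this is within $O(\sqrt{\log n})$ of the largest standard deviation of the Gaussian factorization mechanism that knows $Q_t$ in advance.

\begin{cor}\label{cor:disc}
For every $T$ there is a randomized online algorithm that, on any non-adaptive sequence $q_1,\dots,q_T\in\R^n$, chooses signs $\xi_t\in\{\pm1\}$ such that for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\max_{t\le T}\Big\|\sum_{s\le t}\xi_sq_s\Big\|_\infty=O\Big(\gamma_2(Q_T)\sqrt{\log n\,\log(nT/\delta)}\Big).
\]
\end{cor}

Theorem~\ref{thm:lb} is a lower bound for factorizations. We do not claim that the corollaries are optimal among all private mechanisms or all signing algorithms.

\paragraph{Techniques.} We start from the primal-dual analysis of Molinaro~\cite{Mol}. There a convex objective is replaced by a linear ``fake cost'', whose prices are gradients taken at a point shifted away from the origin. Three properties of the prices drive the analysis. They are multiplicatively stable, so the fake cost bounds the real cost. They are almost monotone, so a few price vectors dominate all the others. Finally, their size is controlled by the cost incurred. We use this scheme with the diagonal of $R^\top R$ as the load vector.

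In~\cite{Mol} the primal player best responds at each time and is compared with the optimum's action at that time. Our optimum is a single matrix that serves all rows at once, so it has no such actions. We replace best response by a subroutine that is constant-competitive against the optimum \emph{evaluated at the last prices}, however the prices have increased along the way. It tracks the matrix geometric mean of the inverse prices and a weighted sum of the matrices $q_tq_t^\top$. For equal prices this mean is the square root used in full-matrix AdaGrad~\cite{DHS}. For general prices it comes from the trace-norm duality for offline factorization~\cite{LSS,DMRST}. What makes it useful online is that raising prices \emph{decreases} the tracked matrix and \emph{increases} the dual bound. So a price change requires no purchase and loses no progress.

The lower bound descends into a random subtree, as in the load balancing bound of~\cite{ANR}. A direct translation of that construction, with $d$ levels, contains a $d\times d$ triangular pattern. Such a pattern has $\gamma_2$ norm $\Theta(\log d)$~\cite{KP}, which would lose a factor $\log\log n$. We avoid this loss by labeling the tree with tensor products of three planar vectors.

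\section{Preliminaries}

Inequalities between vectors are coordinate-wise, and $\preceq$ is the semidefinite order. We write $\diag M$ for the vector of diagonal entries of $M$.

\paragraph{Factorization as covering.} If $R^\top\ell=q$, then $\ip{q}{x}=\ip{\ell}{Rx}$ for all $x$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
qq^\top\preceq\|\ell\|_2^2\,R^\top R.
\end{equation}
Conversely, if $M=R^\top R\succ0$, then $\ell=RM^{-1}q$ satisfies $R^\top\ell=q$ and $\|\ell\|_2^2=q^\top M^{-1}q$. We say that $M$ \emph{covers} $q$ if $qq^\top\preceq M$. For $M\succ0$ this is equivalent to $q^\top M^{-1}q\le1$. Define
\[
\OPT_p(Q)=\min\{\|\diag Y\|_p:\ Y\text{ covers every row of }Q\}.
\]
By \eqref{eq:cs}, $\OPT_p(Q)\le\gamma_{2,p}(Q)^2$. Comparing diagonals also gives $\OPT_p(Q)\ge\|q\|_\infty^2$ for every row $q$ of $Q$.

\paragraph{Matrix geometric mean.} Let $G\succ0$, let $w$ be a positive vector, and let $W$ be the diagonal matrix with diagonal $w$. The equation $XWX=G$ says that $(W^{1/2}XW^{1/2})^2=W^{1/2}GW^{1/2}$, so it has a unique solution $X\succ0$. Substitution verifies both formulas
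\begin{equation}\label{eq:mean}
X(G,w)=W^{-1/2}\big(W^{1/2}GW^{1/2}\big)^{1/2}W^{-1/2}=G^{1/2}\big(G^{1/2}WG^{1/2}\big)^{-1/2}G^{1/2}.
\end{equation}
We denote the cost of this matrix at prices $w$ by
\[
F(G,w)=\ip{w}{\diag X(G,w)}=\tr\big[(G^{1/2}WG^{1/2})^{1/2}\big].
\]
The following properties are standard (see~\cite{Bhatia} for background).

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item[a)] If $G\preceq G'\preceq4G$, then $X(G,w)\preceq X(G',w)\preceq2X(G,w)$.
\item[b)] If $w\le w'$, then $X(G,w')\preceq X(G,w)$ and $F(G,w')\ge F(G,w)$.
\item[c)] For every $Z\succ0$ we have $2F(G,w)\le\tr(WZ)+\tr(GZ^{-1})$, with equality at $Z=X(G,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the L\"owner--Heinz inequality, $0\prec A\preceq B$ implies $A^{1/2}\preceq B^{1/2}$, and hence $B^{-1/2}\preceq A^{-1/2}$. Item (a) follows from the first formula in \eqref{eq:mean}. Item (b) follows from the second formula and the trace formula for $F$. For (c), write $X=X(G,w)$ and use $XWX=G$ to expand
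\[
\big\|W^{1/2}Z^{1/2}-W^{1/2}XZ^{-1/2}\big\|_{\mathrm{Frob}}^2=\tr(WZ)-2\tr(WX)+\tr(GZ^{-1}).
\]
The left-hand side is non-negative and vanishes at $Z=X$.
\end{proof}

\section{Online Matrix Factorization}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Assume for now that $1\le p\le\ln n$. Initial zero rows need no action, so suppose $q_1\ne0$. We may also suppose $\|q_1\|_\infty=1$, by dividing every input row by this number and multiplying every appended row by it.

Throughout, $M=R^\top R$ and $u=\diag M$. We want to keep $\psi(u)=\frac1p\|u\|_p^p$ small. The prices are the gradient of $\psi$ after the small coordinates of $u$ are shifted up to the power mean $\theta(u)=n^{-1/p}\|u\|_p$:
\[
w(u)_i=\max\{u_i,\theta(u)\}^{p-1}.
\]
Adding $\Delta\succeq0$ to $M$ has fake cost $\ip{w(u)}{\diag\Delta}$. To keep the prices accurate, we limit the fake cost of one update to
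\[
h(u)=\psi(u)/n=\theta(u)^p/p.
\]
The increments are supplied by a subroutine \Cover.

\begin{algorithm}[H]
\caption{Online factorization}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\sigma=n^{-1/p}$ and $R=\sqrt\sigma\,I$, and start \Cover{} with parameter $\sigma$
\For{each arriving row $q$}
\While{$q^\top M^{-1}q>1$}
\State (Dual) Compute $w(u)$ and $h(u)$
\State (Primal) Obtain $\Delta$ from \Cover$(q,w(u),h(u))$ and append the rows of $\Delta^{1/2}$ to $R$
\EndWhile
\State Output $\ell=RM^{-1}q$
\end{algorithmic}
\end{algorithm}

Every output satisfies $R^\top\ell=q$ and $\|\ell\|_2\le1$. Informally, if $w^k$ and $\Delta^k$ are the prices and increments of updates $k=1,\dots,K$, and $Y$ covers all the rows, we will show
\begin{equation}\label{eq:plan}
\psi(u)\ \stackrel{\text{regret}}{\lesssim}\ \underbrace{\sum_k\ip{w^k}{\diag\Delta^k}}_{\text{fake cost}}\ \stackrel{\text{monotone}}{\lesssim}\ \underbrace{\ip{w^K}{\diag Y}}_{Y\text{ at the last prices}}\ \stackrel{\text{size}}{\lesssim}\ \|u\|_p^{p-1}\|\diag Y\|_p.
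\end{equation}
This gives $\|u\|_p\lesssim p\,\|\diag Y\|_p$. We now prove each step.

\subsection{Properties of the prices}

\begin{lemma}\label{lem:prices}
Let $u>0$ and $v\ge0$.
\begin{enumerate}
\item (Regret) If $\ip{w(u)}{v}\le h(u)$, then $\psi(u+v)-\psi(u)\le e\,\ip{w(u)}{v}$.
\item (Size control) $\ip{w(u)}{v}\le2\|u\|_p^{p-1}\|v\|_p$.
\item (Monotonicity) $w(u)\le w(u+v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\theta(u)$ and $\bar u_i=\max\{u_i,\theta\}$. Under the hypothesis of Item~1, $v_i\le\theta^p/(p\,\bar u_i^{p-1})\le\bar u_i/p$. Therefore $\nabla\psi(u+v)\le(1+\frac1p)^{p-1}w(u)\le e\,w(u)$, and Item~1 follows from convexity.

For Item~2, H\"older's inequality gives $\ip{w(u)}{v}\le\|\bar u\|_p^{p-1}\|v\|_p$, and $\|\bar u\|_p^p\le\|u\|_p^p+n\theta^p=2\|u\|_p^p$. Item~3 holds because $\theta(\cdot)$ is non-decreasing.
\end{proof}

\subsection{Comparing the fake cost with the optimum}

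The middle inequality of \eqref{eq:plan} is the job of \Cover. We state its guarantee here and give its description and analysis in Section~\ref{sec:cover}.

\begin{thm}[Guarantee of \Cover]\label{thm:cover}
Start \Cover{} with parameter $\sigma>0$, call it on $(q^k,w^k,h^k)$ for $k=1,\dots,K$, and let $\Delta^k$ be its outputs. Assume that $0<w^1\le\dots\le w^K$, that each $h^k>0$, and that $M^k:=\sigma I+\sum_{j<k}\Delta^j$ does not cover $q^k$. Let $c_k=\ip{w^k}{\diag\Delta^k}$ and $C=\sum_kc_k$. Then:
\begin{enumerate}
\item (Small steps) $\Delta^k\succeq0$ and $c_k\le h^k$ for every $k$.
\item (Cost) If $Y$ covers $q^1,\dots,q^K$, then $C\le4\ip{w^K}{\diag Y+\sigma\ones}$.
\item (Progress) The number of calls with $c_k<h^k/2$ is at most
\[
n\log_4\frac{\sigma^2\max_iw^1_i+4C\max_k\|q^k\|_2^2}{\sigma^2\min_iw^1_i}.
\]
\end{enumerate}
\end{thm}

Algorithm~\ref{alg:main} meets these hypotheses: $M$ only increases, so its prices only increase, and it calls \Cover{} only on uncovered rows.

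Consider any finite initial sequence of calls. Let $u^0$ and $u$ be the diagonals before and after them, and let $Y$ cover the rows involved. Item~2 of Theorem~\ref{thm:cover} and Items~2 and~3 of Lemma~\ref{lem:prices} give
\begin{equation}\label{eq:C}
C\le8\|u\|_p^{p-1}\big(\|\diag Y\|_p+\sigma n^{1/p}\big).
\end{equation}
Item~1 of the theorem lets us apply the regret bound to every update, so $\psi(u)-\psi(u^0)\le eC$. Together,
\begin{equation}\label{eq:key}
\|u\|_p^p-\|u^0\|_p^p\le8ep\,\|u\|_p^{p-1}\big(\|\diag Y\|_p+\sigma n^{1/p}\big).
\end{equation}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}\label{sec:conclude}

Fix $t$ and let $Y$ attain $\OPT:=\OPT_p(Q_t)$. By our normalization, $\|u^0\|_p=\sigma n^{1/p}=1\le\OPT$. Dividing \eqref{eq:key} by $\|u\|_p^{p-1}\ge1$ shows that after every update made for the first $t$ rows,
\begin{equation}\label{eq:final}
\|u\|_p\le1+16ep\,\OPT\le45p\,\OPT.
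\end{equation}
This also shows that the while loops terminate. Indeed, $C$ is bounded by \eqref{eq:C} and \eqref{eq:final}. By Item~3 of Theorem~\ref{thm:cover}, all but boundedly many calls add at least $h(u^0)/2>0$ to $C$. The explicit count \eqref{eq:steps} is proved in Appendix~\ref{app:steps}.

The $\ell_{2p}$ norm of the column lengths of $R$ is $\|u\|_p^{1/2}$, so \eqref{eq:final} proves the theorem for $p\le\ln n$. For $p\in(\ln n,\infty]$, run the algorithm with exponent $p_0=\ln n$. Since $\|v\|_p\le\|v\|_{p_0}\le e\|v\|_p$ on $\R^n$,
\[
\|u\|_p\le45p_0\,\OPT_{p_0}(Q_t)\le45e\ln n\cdot\OPT_p(Q_t)\le144\ln n\cdot\gamma_{2,p}(Q_t)^2.
\]
Taking square roots completes the proof.

\section{The Subroutine \Cover}\label{sec:cover}

The subroutine keeps a matrix $G$ that accumulates multiples of the matrices $qq^\top$ on which it is called. When $G$ grows, it buys the resulting increase of $X(G,w)$ at the current prices. On the first call it sets $G^1=\sigma^2W^1$, so that $X(G^1,w^1)=\sigma I$.

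\begin{algorithm}[H]
\caption{\Cover, call $k$, on input $(q,w,h)=(q^k,w^k,h^k)$}
\begin{algorithmic}[1]
\State $\kappa_k=q^\top X(G^k,w)^{-1}q$
\State $\mu_k=\min\big\{3/(q^\top(G^k)^{-1}q),\ \ 2h/\kappa_k\big\}$
\State $G^{k+1}=G^k+\mu_k\,qq^\top$
\State \Return $\Delta^k=X(G^{k+1},w)-X(G^k,w)$
\end{algorithmic}
\end{algorithm}

We prove the items of Theorem~\ref{thm:cover} in order.

\paragraph{Item 1: Small steps.} Fix a call, and write $X=X(G^k,w)$ and $X'=X(G^{k+1},w)$. The first term in the definition of $\mu_k$ ensures $\mu_kqq^\top\preceq3G^k$. So Lemma~\ref{lem:mean}(a) gives $X\preceq X'\preceq2X$, and in particular $\Delta^k\succeq0$.

By definition, $c_k=F(G^{k+1},w)-F(G^k,w)$. Apply Lemma~\ref{lem:mean}(c) and its equality case, first with $Z=X$ and then with $Z=X'$:
\begin{align*}
2F(G^{k+1},w)&\le\tr(WX)+\tr(G^{k+1}X^{-1})=2F(G^k,w)+\mu_k\kappa_k,\\
2F(G^k,w)&\le\tr(WX')+\tr(G^kX'^{-1})=2F(G^{k+1},w)-\mu_k\,q^\top X'^{-1}q.
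\end{align*}
Since $X'\preceq2X$, we have $q^\top X'^{-1}q\ge\kappa_k/2$. Hence
\begin{equation}\label{eq:ck}
\tfrac14\mu_k\kappa_k\le c_k\le\tfrac12\mu_k\kappa_k.
\end{equation}
The second term in the definition of $\mu_k$ now gives $c_k\le h^k$.

\paragraph{Item 2: Cost.} We use the monotonicity of the prices twice. First, it keeps the tracked matrix below what has been bought: $X(G^k,w^k)\preceq M^k$ for all $k$. This is an equality for $k=1$, and by Lemma~\ref{lem:mean}(b) and induction,
\[
X(G^{k+1},w^{k+1})\preceq X(G^{k+1},w^k)=X(G^k,w^k)+\Delta^k\preceq M^{k+1}.
\]
As $M^k$ does not cover $q^k$, neither does $X(G^k,w^k)$. So $\kappa_k>1$, and \eqref{eq:ck} yields
\begin{equation}\label{eq:mu}
\sum_k\mu_k\le4C.
\end{equation}

Second, by Lemma~\ref{lem:mean}(b), $F$ does not decrease when the prices change between calls. It starts at $F_1:=\sigma\tr W^1$ and increases by $c_k$ during call $k$. Therefore
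\begin{equation}\label{eq:Flow}
F(G^{K+1},w^K)\ge F_1+C.
\end{equation}

Now let $Z=Y+\sigma I$. Since $Z\succeq\sigma I$, we have $\tr(G^1Z^{-1})\le F_1$. Since $Z$ covers each $q^k$, inequality \eqref{eq:mu} then gives
\[
\tr(G^{K+1}Z^{-1})\le F_1+\sum_k\mu_k\le F_1+4C.
\]
Apply Lemma~\ref{lem:mean}(c) to the matrix $4Z$ and combine it with \eqref{eq:Flow}:
\[
2F_1+2C\le4\ip{w^K}{\diag Z}+\tfrac14F_1+C.
\]
Thus $C\le4\ip{w^K}{\diag Z}$, as claimed.

\paragraph{Item 3: Progress.} If $\mu_k=2h^k/\kappa_k$, then $c_k\ge h^k/2$ by \eqref{eq:ck}. Otherwise
\[
\det G^{k+1}=\big(1+\mu_k\,(q^k)^\top(G^k)^{-1}q^k\big)\det G^k=4\det G^k.
\]
The determinant never decreases, and the eigenvalues of $G^1$ are at least $\sigma^2\min_iw^1_i$. By \eqref{eq:mu}, those of $G^{K+1}$ are at most $\sigma^2\max_iw^1_i+4C\max_k\|q^k\|_2^2$. Comparing the two determinants gives the stated bound and completes the proof of Theorem~\ref{thm:cover}.

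\section{The Lower Bound}

We now prove Theorem~\ref{thm:lb}. Let $d=\lfloor\min\{p,\log_3n\}\rfloor\ge1$. We use $3^d$ columns, indexed by the strings $x\in[3]^d$. The other columns are zero and will be ignored.

Let $z_1,z_2,z_3\in\R^2$ be unit vectors at mutual angles of $120^\circ$. Then
\begin{equation}\label{eq:frame}
\ip{z_a}{z_b}=-\tfrac12\ \ (a\ne b),\qquad\sum_az_a=0,\qquad\sum_az_az_a^\top=\tfrac32I.
\end{equation}
For a string $y\in[3]^j$, let $z(y)=z_{y_1}\otimes\dots\otimes z_{y_j}$. This is a unit vector in $\R^{2^j}$, equal to the scalar $1$ when $j=0$.

Draw $s\in[3]^d$ uniformly at random. The rows arrive in rounds $r=1,\dots,d$. Round $r$ has one row for each standard basis vector $f$ of $\R^{2^{d-r}}$:
\begin{equation}\label{eq:rows}
q_{r,f}(x)=\ip{z(s_{<r})}{z(x_{<r})}\cdot\ip{f}{z(x_{>r})}.
\end{equation}
There are $2^d-1<n$ rows, and their entries lie in $[-1,1]$. The rows of the first $r$ rounds depend only on $s_{<r}=(s_1,\dots,s_{r-1})$.

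\subsection{The offline cost}

\begin{lemma}\label{lem:offline}
For every $s$, the matrix $Q$ has a factorization whose row vectors have length $\sqrt2$ and whose column vectors have length at most $2$. Consequently $\gamma_{2,p}(Q)\le5$.
\end{lemma}

\begin{proof}
Let $\beta_r(x)=\ip{z(s_{<r})}{z(x_{<r})}\,\big(1-\ip{z_{s_r}}{z_{x_r}}\big)$. Then
\[
q_{r,f}(x)=\ip{z(s_{\le r})\otimes f}{z(x)}+\beta_r(x)\,\ip{f}{z(x_{>r})}.
\]
We factor through $\R^{2^d}\oplus\R^{2^{d-1}}\oplus\dots\oplus\R^1$, with blocks numbered $0,\dots,d$. Row $(r,f)$ gets $z(s_{\le r})\otimes f$ in block $0$, the vector $f$ in block $r$, and zero elsewhere. Column $x$ gets $z(x)$ in block $0$ and $\beta_r(x)z(x_{>r})$ in each block $r\ge1$.

The row vectors have length $\sqrt2$. For the columns, $\beta_r(x)=0$ when $x_r=s_r$. If $r$ is the $j$th position at which $x$ and $s$ differ, then $|\beta_r(x)|=\frac32\cdot2^{-(j-1)}$. So the squared length of a column vector is at most $1+\frac94\cdot\frac43=4$. Finally, $d\le p$ gives $\gamma_{2,p}(Q)\le2\sqrt2\cdot3^{d/(2p)}\le\sqrt{24}$.
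\end{proof}

\subsection{The online cost}

Fix a deterministic algorithm. After round $r$, let $\lambda_r$ be the largest length of an output so far, and let $B_r=\lambda_r^2R^\top R$. Set $B_0=0$. We use three facts about these matrices:
\begin{itemize}
\item $B_r$ is determined by $s_{<r}$, and $B_r\succeq B_{r-1}$.
\item By \eqref{eq:cs}, $B_r$ covers all rows of round $r$.
\item If $b_r^2$ is the largest diagonal entry of $B_r$, then $b_0\le\dots\le b_d\le\cost_p$.
\end{itemize}

For a standard basis vector $f$ of $\R^{2^j}$, define $g_f\in\R^{[3]^j}$ by $g_f(y)=\ip{f}{z(y)}$. By \eqref{eq:frame}, these $2^j$ vectors are orthogonal and have squared length $(3/2)^j$. Let $P_j$ be the orthogonal projection onto their span. Then $P_j=P_1^{\otimes j}$ and $P_1=I_3-\frac13\ones\ones^\top$.

Write $B[y]$ for the principal submatrix of $B$ on the strings with prefix $y$. Our potential is
\[
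\phi_r=3^{-(d-r)}\tr\big(B_r[s_{\le r}]\,P_{d-r}\big).
\]
It is at most the average diagonal entry of $B_r[s_{\le r}]$, so $0\le\phi_r\le b_r^2$. The next lemma shows that each round forces a purchase in directions that the previous potential did not count.

\begin{lemma}\label{lem:drift}
For $1\le r\le d$ we have $\E[\phi_r\mid s_{<r}]\ge\phi_{r-1}+1$.
\end{lemma}

\begin{proof}
Let $j=d-r$ and $S=B_r[s_{<r}]$. Conditioning on $s_{<r}$ fixes $S$ and leaves $s_r$ uniform. Hence
\[
3^{j+1}\,\E[\phi_r\mid s_{<r}]=\tr\big(S\,(I_3\otimes P_j)\big)=\tr(SP_{j+1})+\tr\big(S\,(\tfrac13\ones\ones^\top\otimes P_j)\big).
\]
The first term on the right is at least $3^{j+1}\phi_{r-1}$, because $S\succeq B_{r-1}[s_{<r}]$.

For the second term, $\frac13\ones\ones^\top\otimes P_j$ is the projection onto the span of the orthogonal vectors $a_f=\ones\otimes g_f$. By \eqref{eq:rows}, $a_f$ is the restriction of $q_{r,f}$ to the strings with prefix $s_{<r}$. Thus $S\succeq a_fa_f^\top$, and the second term is
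\[
\sum_f\frac{a_f^\top Sa_f}{\|a_f\|_2^2}\ \ge\ \sum_f\|a_f\|_2^2=2^j\cdot3\cdot(3/2)^j=3^{j+1}.\qedhere
\]
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:lb}}

Lemma~\ref{lem:drift} gives $\E b_d^2\ge d$. To bound $\E b_d$ itself, we stop the process. Fix $b>0$, let $I_r$ be the indicator of $b_r\le b$, and let $\tau=\sum_{r=1}^dI_r$. The indicators are non-increasing in $r$, and $I_r$ is determined by $s_{<r}$. Therefore
\[
b^2\ \ge\ \E\phi_\tau=\sum_{r=1}^d\E\big[I_r(\phi_r-\phi_{r-1})\big]\ \ge\ \sum_{r=1}^d\E I_r\ \ge\ d\cdot\Pr(b_d\le b).
\]
It follows that
\[
\E\cost_p\ \ge\ \E b_d\ \ge\ \int_0^{\sqrt d}\Big(1-\frac{b^2}{d}\Big)\,\mathrm db=\tfrac23\sqrt d.
\]
For a randomized algorithm this holds for each outcome of its coins. So some fixed $s$ gives expected cost at least $\frac23\sqrt d$. By Lemma~\ref{lem:offline}, the ratio on this input is at least $\frac2{15}\sqrt d$. Since $d\ge\min\{p,\ln n\}/(2\ln3)$, this exceeds $\frac1{12}\sqrt{\min\{p,\ln n\}}$.

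\section{Private Query Release and Discrepancy}

\subsection{Unit columns and proof of Theorem~\ref{thm:unit}}

We use doubling on $\gamma_2(Q_t)$, which can be computed by a semidefinite program. Independent copies of Algorithm~\ref{alg:main} would each add $O(\log n)$ to the squared column lengths. Instead we keep the prices from one phase to the next and start from a larger shift. Then each phase at most doubles $\psi(u)$.

Let $p=\ln n$. Phase $j\ge0$ consists of the times $t$ for which $j$ is the least non-negative integer with $\gamma_2(Q_t)\le2^j$. Phases are time intervals, since $\gamma_2(Q_t)$ is non-decreasing. The factorization $Q_t=Q_tI$ gives $\gamma_2(Q_t)\le\sqrt n$, so there are at most $\frac12\log_2n+2\le3p$ phases.

Run Algorithm~\ref{alg:main} with three changes:
\begin{enumerate}
\item Start from $R=\sqrt{90p}\,I$.
\item In phase $j$, process the row $2^{-j}q_t$ in place of $q_t$.
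\item At the start of each phase, restart \Cover{} with $\sigma=1$, keeping $R$.
\end{enumerate}
The matrix $M$ dominates $I$ plus the increments of the current phase. So a row that $M$ does not cover is also uncovered in the sense of Theorem~\ref{thm:cover}. Hence \eqref{eq:C} and \eqref{eq:key} hold within each phase, with $u^0$ the diagonal at its start.

The scaled rows of a phase are covered by some $Y$ with $\diag Y\le\ones$. Using $n^{1/p}=e$ and $\|u\|_p\ge90ep$, inequality \eqref{eq:key} becomes
\[
\|u\|_p^p-\|u^0\|_p^p\le16e^2p\,\|u\|_p^{p-1}\le\tfrac12\|u\|_p^p.
\]
So $\|u\|_p^p$ at most doubles in each phase, and the loops terminate as in Section~\ref{sec:conclude}. At all times,
\[
\|u\|_\infty\le\|u\|_p\le2^3\cdot90ep\le45^2p.
\]
Finally, divide every appended row by $45\sqrt p$, and multiply every output of phase $j$ by $2^j\cdot45\sqrt p$. This gives a factorization of the original rows with columns of length at most $1$. The bound on $\|\ell_t\|_2$ follows from $2^j\le2\max\{1,\gamma_2(Q_t)\}$.

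\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
Run the algorithm of Theorem~\ref{thm:unit}. Whenever it appends a row $r$, record $\ip{r}{x}$ plus independent Gaussian noise of standard deviation $\varsigma=2\sqrt{\ln(2/\delta)}/\varepsilon$. Answer query $t$ with the inner product of $\ell_t$ and the recorded values. The answer is Gaussian with mean $\ip{q_t}{x}$ and standard deviation $\varsigma\|\ell_t\|_2$.

For privacy, $R_t$ depends only on the queries, and the map $x\mapsto R_tx$ has $\ell_2$ sensitivity at most $1$. Adding Gaussian noise of standard deviation greater than $\sqrt{2\ln(1.25/\delta)}/\varepsilon$ to each coordinate of such a map is $(\varepsilon,\delta)$-differentially private~\cite[Theorem~A.1]{DR}. The answers are a post-processing of this release.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Kulkarni, Reis and Rothvoss~\cite{KRR} give an online algorithm that signs any non-adaptive sequence of $T$ vectors of length at most $1$ so that every prefix sum $S_t$ is $O(1)$-subgaussian. That is, $\Pr(|\ip{y}{S_t}|>a)\le2e^{-ca^2}$ for all unit vectors $y$ and all $a>0$, where $c>0$ is an absolute constant. (We make no running time claim for this step.)

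Apply their algorithm to the vectors $\ell_t$ of Theorem~\ref{thm:main} with $p=\infty$, embedded isometrically in $\R^T$ by online Gram--Schmidt. These vectors and $R_T$ are determined by the input. The $i$th coordinate of $\sum_{s\le t}\xi_sq_s$ is $\ip{R_T^{(i)}}{\sum_{s\le t}\xi_s\ell_s}$, and $\|R_T^{(i)}\|_2\le12\sqrt{\ln n}\,\gamma_2(Q_T)$. A union bound over the $nT$ pairs $(i,t)$ finishes the proof.
\end{proof}

\appendix
\section{The Number of Updates}\label{app:steps}

We prove \eqref{eq:steps}, using the normalization of Section~\ref{sec:alg}. Let $p\le\ln n$ be the exponent used by the algorithm, and let $U=45p\,\OPT_p(Q_t)$. By \eqref{eq:final}, $1\le\|u\|_p\le U$ throughout.

First consider the calls with $c_k<h^k/2$. Inequality \eqref{eq:C} gives $C\le U^p$, and every row has $\|q\|_2^2\le nU$. Also $w^1=\sigma^{p-1}\ones$ and $n^{-2}\le\sigma^{p+1}\le1$. By Item~3 of Theorem~\ref{thm:cover}, there are $O(n(\log n+p\log U))$ such calls.

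For the other calls, note that by convexity an update from $u$ to $u+v$ has fake cost
\[
\ip{w(u)}{v}\le\ip{\nabla\psi(u)}{v}+\theta(u)^{p-1}\|v\|_1\le\psi(u+v)-\psi(u)+\theta(u)^{p-1}\|v\|_1.
\]
Group together all calls that start with $\psi(u)\in[\alpha,2\alpha)$, and let $u'$ be the diagonal after the last of them. By Lemma~\ref{lem:prices}, $\psi(u')\le2\alpha(1+e/n)\le4\alpha$. Since $\|u'\|_1\le n\theta(u')$, the total fake cost of the group is at most
\[
\psi(u')+n\theta(u')^p=(1+p)\psi(u')\le8p\alpha.
\]
A call in the group with $c_k\ge h^k/2$ costs at least $\alpha/(2n)$, so the group has at most $16np$ of them. As $\psi(u)\in[1/p,U^p/p]$, there are $O(p\log U)$ groups.

The total number of updates is therefore $O(n\log n+np^2\log U)$. Substituting $p\le\ln n$ and $U\le45pn\,\gamma_2(Q_t)^2$ gives \eqref{eq:steps}.

\end{document}
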